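\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Automorphisms of weighted hypersurfaces]{The largest automorphism groups of quasismooth weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J50, 14J70; Secondary 20C15, 32S25}

\begin{abstract}
We study the order of the linear automorphism group of a quasismooth hypersurface in weighted projective space. When finite, it is bounded by a product with one factor for each distinct weight. The bound is attained in every family whose weights divide the degree, and the extremal hypersurfaces are classified. This determines the best constant in Esser's inequality in every dimension. A sharp bound for the symmetries of a quasihomogeneous singularity in terms of its Milnor number is deduced.
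\end{abstract}

\maketitle

If $X$ is a smooth hypersurface of degree $d \geq 3$ in $\PP^{n+1}$, then the group $\Lin(X)$ of its linear automorphisms is finite, and Howard and Sommese \cite{HS} bounded its order by $d^{n+1}$ times a constant depending only on $n$. Esser \cite{Esser} extended this to quasismooth hypersurfaces $X \subset \PP(a_0, \ldots, a_{n+1})$: whenever $\Lin(X)$ is finite,
\begin{equation} \label{esser}
|\Lin(X)| \leq C_n \, \frac{d^{n+1}}{a_0 \cdots a_{n+1}}.
\end{equation}
His constant comes from Jordan's theorem and equals $(n+3)!$ for large $n$, whereas the Fermat hypersurface only forces $C_n \geq (n+2)!$. He found the best constant for curves and left it open in higher dimension (cf.\ \cite[Question 3.9]{Esser}). The case of ordinary projective space has since been settled by Yang, Yu and Zhu \cite{YYZ} and by Esser and Li \cite{EL}. Their theorem does not transfer to other weights by a change of variables. The equation of $X$ may vanish identically on the span of the variables of one weight, symmetries may link variables of different weights, and the ratios $d/a_i$ may be arbitrarily close to $2$.

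We show in the first section that none of this produces larger groups. For an integer $q \geq 3$, let $M(m,q)$ be the largest order of the symmetry group of a smooth form of degree $q$ in $m$ variables, and put $M(m,q) = m! \, q^m$ for other values of $q$. If the weight $a$ occurs $n_a$ times, then
$$ |\Lin(X)| \leq \frac{1}{d} \prod_a M(n_a, d/a). $$
Equality holds exactly when every weight divides $d$ and the equation is a sum of extremal forms, one in the variables of each weight (Theorems \ref{product} and \ref{hypersurfaces}). This gives the largest linear automorphism group in every family whose weights divide the degree. In the other families the inequality is strict, and we do not determine the maximum.

The second section derives the answer to the problem of the best constant (Corollary \ref{constants}):
\begin{quote}
The best constant in (\ref{esser}) is $(n+2)!$, except that it is $21/2$, $50$ and $840$ for $n = 1$, $2$ and $4$. It is attained only in ordinary projective space.
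\end{quote}
We also find the best constant when the weights are not all equal. Another consequence is an analogue of the Hurwitz bound for singularities (Corollary \ref{hurwitz}): a quasihomogeneous isolated singularity of multiplicity at least $3$ in $N \geq 4$ variables, with Milnor number $\mu$, has no finite group of symmetries of order greater than $N! \, (3/2)^N \mu$.

The third section proves the estimate on linear groups that underlies these results (Theorem \ref{irregular}). Like \cite{YYZ} and \cite{EL}, we rely on Collins's bounds for primitive groups \cite{Collins}, and hence on the classification of finite simple groups. The decomposition into primitive blocks comes from \cite{Collins-Jordan}. It is applied to smooth forms in \cite{YYZ}, where monomials linking different blocks are already used to lower the bound. Here we record these links in an oriented graph, similar to the graph on variables of Kreuzer and Skarke \cite{KS}, and filter the group along its strongly connected components. Each component can then be estimated separately.

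All varieties are complex, and all weights are positive integers.

\section{Symmetries of weighted homogeneous polynomials}

In this section we bound the order of the symmetry group of a weighted homogeneous polynomial (Theorem \ref{product}), granting one estimate whose proof is postponed to Section \ref{primitive}.

\subsection*{Graded automorphisms}

Let $S$ be a polynomial ring in $N$ variables $x_i$ of weights $a_i$, and let $\mm$ be the ideal they generate. We view $S$ as the ring of functions on $V = \bigoplus_a V_a$, where $V_a$ has as coordinates the $n_a$ variables of weight $a$. Products indexed by $a$ run over the distinct weights.

Let $f \in S$ be weighted homogeneous of degree $d$. We assume that $f$ is \emph{nondegenerate}, meaning that $\der f_v \neq 0$ for all $v \neq 0$, and that
\begin{equation} \label{finite}
d \geq 2a_i \text{ for all } i, \text{ with equality for at most one } i.
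\end{equation}
We put $q_a = d/a$, and write $\Aut(f)$ for the group of graded automorphisms of $S$ that fix $f$.

\begin{lemma} \label{linear}
The group $\Aut(f)$ is finite. After a graded change of coordinates, it acts linearly on $V$ and preserves each $V_a$.
\end{lemma}

\begin{proof}
It is a linear algebraic group, whose Lie algebra consists of the derivations $\sum p_i \partial_i$ with $\deg p_i = a_i$ and $\sum p_i \partial_i f = 0$. The partial derivatives of $f$ form a regular sequence, so $p_i$ lies in the ideal generated by the $\partial_j f$ with $j \neq i$. These have degree $d - a_j > a_i$ by (\ref{finite}), whence $p_i = 0$. The group is thus finite. For each weight $a$, choose a stable complement to $\mm^2 \cap S_a$ in $S_a$. Bases of these complements are the required coordinates.
\end{proof}

\subsection*{Forms of a single weight}

For an integer $q \geq 3$, let $M(m,q)$ be the maximum of $|\Aut(F)|$ over the nondegenerate forms $F$ of degree $q$ in $m$ variables, and call $F$ \emph{extremal} if it attains this maximum. For every other real number $q \geq 2$, put $M(m,q) = m! \, q^m$. The form $z^2$ in one variable is also called extremal. In all cases we write
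$$ M(m,q) = c(m,q) \, q^m. $$

\begin{lemma} \label{sums}
We have $M(m,q) \geq m! \, q^m$, and if $m = \sum_j k_j m_j$, then
$$ \prod_j k_j! \, M(m_j,q)^{k_j} \leq M(m,q). $$
\end{lemma}

\begin{proof}
For an integer $q \geq 3$, the first inequality is given by the Fermat form. For the second, add up $k_j$ copies of an extremal form in $m_j$ variables for every $j$, using disjoint sets of variables. The resulting form is nondegenerate, and is fixed by a product of wreath products whose order is the left-hand side. For other $q$, the statement reduces to $\prod_j k_j! \, (m_j!)^{k_j} \leq m!$.
\end{proof}

The values of $M$ are known. They will not be needed until Section \ref{consequences}.

\begin{theorem}[Yang--Yu--Zhu, Esser--Li] \label{homogeneous}
Let $q \geq 3$ be an integer. Then $c(m,q) = m!$, except in the following cases.
$$ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc|cc|ccc|cc}
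m & 2 & 2 & 2 & 2 & 2 & 3 & 3 & 4 & 4 & 4 & 6 & 6 \\
q & 4 & 6 & 8 & 12 & 20 & 4 & 6 & 4 & 6 & 12 & 6 & 12 \\ \hline
c(m,q) & 3 & 4 & 3 & 5 & 3 & 21/2 & 10 & 30 & 32 & 50 & 840 & 750
\end{array} $$
The extremal form is unique up to a linear change of variables, except for $(m,q) = (2,30)$, where there are two.
\end{theorem}

For $m \geq 3$ this is the main theorem of \cite{YYZ} and \cite{EL}. The pair $(4,4)$, where linear automorphisms must be distinguished from the others, is treated in \cite{EL}, and the pair $(3,3)$ is the classical case of plane cubics. For $m = 2$ the statement follows from the list of finite subgroups of $\PGL_2(\CC)$. Indeed, $|\Aut(F)|/q$ is the order of the stabilizer of the $q$ roots of $F$. It exceeds $2q$ only for the vertices of the five regular solids, and the midpoints of the edges of the icosahedron tie with the regular $30$-gon.

\subsection*{Blocks and arrows}

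Assume in this subsection that $q_a > 2$ for every weight, and that $G = \Aut(f)$ acts linearly as in Lemma \ref{linear}. Recall that an irreducible representation is \emph{primitive} if it is not a direct sum of two or more nonzero subspaces permuted by the group. Every irreducible representation is induced from a primitive representation of a subgroup.

We decompose each $V_a$ as a direct sum of subspaces permuted by $G$, called \emph{blocks}, as follows.
\begin{itemize}
\item If $q_a = 3$ or $4$, the whole of $V_a$ is a single block.
\item Otherwise, we choose the blocks so that the stabilizer $G_B$ of each block $B$ acts primitively on $B$. These blocks are called \emph{primitive}.
\end{itemize}
Write $m_B$ for the dimension of a block $B$, $a_B$ for its weight, and $q_B = d/a_B$. Let $H$ be the normal subgroup of $G$ that stabilizes every block. If $k_{a,m}$ is the number of blocks of weight $a$ and dimension $m$, then
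\begin{equation} \label{index}
[G : H] \leq \prod_{a,m} k_{a,m}! \, .
\end{equation}

For two blocks $B$ and $C$, consider the $H$-equivariant polynomial map
$$ \phi_{BC} : B \longrightarrow C^*, \qquad v \longmapsto \der f_v|_C. $$
In particular, $\phi_{BB}$ is the differential of $f|_B$. We draw an \emph{arrow} $B \to C$ if $B \neq C$ and $\phi_{BC} \neq 0$. In that case $\phi_{BC}$ is homogeneous of degree $e_{BC} = (d - a_C)/a_B$, and since $0 < a_C < d/2$, this integer satisfies
\begin{equation} \label{degree}
e_{BC} = q_B - \frac{a_C}{a_B}, \qquad \frac{q_B}{2} < e_{BC} < q_B.
\end{equation}
Note that $e_{BC} \geq 2$.

The next lemma applies the Jacobian criterion to a block, as is done for the eigenspaces of an automorphism in \cite[Lemma 2.3]{Chenevert}.

\begin{lemma} \label{jacobian}
Let $B$ be a block. The differential of $f|_B$ and the maps $\phi_{BC}$ attached to the arrows $B \to C$ have no common zero in $B \setminus \{0\}$. If $q_B = 3$ or $4$, then no arrow leaves $B$, and $f|_B$ is nondegenerate.
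\end{lemma}

\begin{proof}
A common zero would be a critical point of $f$. If $q_B = 3$ or $4$ and $B \to C$, then (\ref{degree}) forces $e_{BC} = q_B - 1$, so that $a_C = a_B$. This is impossible, as $B$ is the only block of its weight.
\end{proof}

By a \emph{component} we mean a strongly connected component of the oriented graph of blocks. Number the components $\cC_1, \ldots, \cC_r$ so that every arrow leaving $\cC_i$ ends in some $\cC_j$ with $j < i$. Let $H_i$ be the subgroup of $H$ acting trivially on all blocks of $\cC_1, \ldots, \cC_{i-1}$, and let $L_{\cC_i}$ be the image of $H_i$ in $\prod_{B \in \cC_i} \GL(B)$. Then $L_{\cC_i} \simeq H_i/H_{i+1}$, with $H_1 = H$ and $H_{r+1} = 1$, so
\begin{equation} \label{filtration}
|H| = \prod_{\cC} |L_\cC|.
\end{equation}

We call a component \emph{regular} if it consists of a single block $B$ and $f|_B$ is nondegenerate. In that case $q_B$ is an integer and $L_\cC \subset \Aut(f|_B)$. For the other components, Theorem \ref{irregular} below gives
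\begin{equation} \label{strict}
|L_\cC| < \prod_{B \in \cC} m_B! \, q_B^{m_B}.
\end{equation}

\subsection*{The product bound}

We can now assemble these estimates.

\begin{theorem} \label{product}
Let $f$ be a nondegenerate weighted homogeneous polynomial satisfying (\ref{finite}). Then
$$ |\Aut(f)| \leq \prod_a M(n_a, q_a). $$
Equality holds if and only if every weight divides $d$ and, after a graded change of coordinates, $f = \sum_a f_a$ with $f_a$ an extremal form of degree $q_a$ on $V_a$.
\end{theorem}

\begin{proof}
Suppose first that a variable $z$ has weight $d/2$. Nondegeneracy along the $z$-axis shows that $z^2$ occurs in $f$. Completing the square, we may write $f = z^2 + f'$, where $f'$ is a nondegenerate polynomial in the other variables. These have smaller weight, so a graded automorphism preserves the ring they generate, and sends $z$ to $\lambda z + h$ with $h$ in that ring. If it fixes $f$, then $\lambda = \pm 1$ and $h = 0$. Hence $\Aut(f) = \{\pm 1\} \times \Aut(f')$. As $M(1,2) = 2$, it is enough to treat $f'$.

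We may thus assume that $q_a > 2$ for all $a$ and use the notation above. By (\ref{strict}) and Lemma \ref{sums}, every component satisfies
$$ |L_\cC| \leq \prod_{B \in \cC} M(m_B, q_B), $$
with strict inequality unless it is regular. Combining this with (\ref{index}), (\ref{filtration}) and Lemma \ref{sums}, we obtain
$$ |G| \leq \prod_a \prod_m k_{a,m}! \, M(m,q_a)^{k_{a,m}} \leq \prod_a M(n_a,q_a). $$

Suppose that equality holds. Then every component is regular, so every weight divides $d$, and $|H| = \prod_B M(m_B,q_B)$. Since $H$ is a subgroup of $\prod_B \Aut(f|_B)$, whose order is at most this number, the two groups coincide. In particular $H$ contains the transformation that multiplies one block $B$ by a primitive $q_B$-th root of unity and fixes the others. The degree of each monomial of $f$ in the variables of $B$ is therefore divisible by $q_B$. As $q_B a_B = d$, each monomial involves only one block.

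It follows that $f = \sum_a f_a$ with $f_a = f|_{V_a}$ nondegenerate. We have $G \subset \prod_a \Aut(f_a)$, so every $f_a$ is extremal. Conversely, a sum of extremal forms is fixed by $\prod_a \Aut(f_a)$, which has the required order.
\end{proof}

\section{Quasismooth weighted hypersurfaces} \label{consequences}

We now take $N = n + 2$ with $n \geq 1$, and weights $a_0, \ldots, a_{n+1}$ with greatest common divisor $1$.

\subsection*{The largest groups}

A nondegenerate polynomial $f$ defines a quasismooth hypersurface $X \subset \PP(a_0, \ldots, a_{n+1})$. Let $\Lin(X)$ be the group of automorphisms of $X$ induced by graded automorphisms of $S$. For well-formed $X$, Esser \cite{Esser} shows that (\ref{finite}) is equivalent to the finiteness of $\Lin(X)$. He also shows that $\Lin(X)$ is then the full automorphism group if $n \geq 3$, or if $n = 2$ and $d \neq \sum a_i$.

\begin{theorem} \label{hypersurfaces}
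Let $X \subset \PP(a_0, \ldots, a_{n+1})$ be a quasismooth hypersurface whose degree $d$ satisfies (\ref{finite}). Then
$$ |\Lin(X)| \leq \bigg( \prod_a c(n_a, d/a) \bigg) \frac{d^{n+1}}{a_0 \cdots a_{n+1}}. $$
Equality occurs for some $X$ if and only if every weight divides $d$. The hypersurface attaining it is then unique up to a graded change of coordinates, unless the weight $d/30$ occurs exactly twice, in which case there are two choices for the form in these two variables.
\end{theorem}

\begin{proof}
By Theorems \ref{product} and \ref{homogeneous}, it suffices to show that $|\Lin(X)| = |\Aut(f)|/d$. A graded automorphism that multiplies $f$ by a constant can be made to fix $f$ by composing it with the weighted action of $\CC^\times$. Hence $\Aut(f) \to \Lin(X)$ is onto. Its kernel contains the $d$-th roots of unity, which act faithfully on $V$.

Let $\sigma$ be an element of the kernel, of order $k$. The cone $Y = \{f = 0\}$ is irreducible, since it has dimension at least $2$ and an isolated singularity, and it lies in no coordinate hyperplane. A general $v \in Y$ therefore has trivial stabilizer in $\CC^\times$, and $\sigma v = t \cdot v$ with $t^k = 1$. By irreducibility, the same $t$ works on all of $Y$. Then $\sigma^* x_i - t^{a_i} x_i$ is a multiple of $f$ of degree $a_i < d$, so it vanishes. Thus $\sigma = t$ and $t^d = 1$.
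\end{proof}

If $d$ exceeds $20$ times the largest weight, the constant in parentheses is simply $\prod_a n_a!$, and the Fermat hypersurface $\sum x_i^{d/a_i} = 0$ attains the bound whenever it is defined.

In low degree, the theorem recovers for instance the classical maximum of $144$ automorphisms for a del Pezzo surface $X_6 \subset \PP(1,1,2,3)$. It gives $2160$ for the Fano threefolds $X_6 \subset \PP(1,1,1,2,3)$, and $17280$ for the Calabi--Yau threefolds $X_{12} \subset \PP(1,1,2,2,6)$.

\subsection*{Uniform constants}

Define $C_n$ and $C'_n$ by the following table.
$$ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
n & 1 & 2 & 3 & 4 & 5 & n \geq 6 \\ \hline
C_n & 21/2 & 50 & 120 & 840 & 5040 & (n+2)! \\
C'_n & 5 & 20 & 105/2 & 200 & 840 & (n+1)!
\end{array} $$

\begin{corollary} \label{constants}
Every quasismooth hypersurface of dimension $n$ satisfying (\ref{finite}) obeys (\ref{esser}) with the constant $C_n$ above. If the weights are not all equal, it obeys (\ref{esser}) with the smaller constant $C'_n$. Both constants are attained by well-formed hypersurfaces.
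\end{corollary}

\begin{proof}
Let $\gamma(m) = \max_q c(m,q)$. By Theorem \ref{homogeneous}, the ratio $\rho(m) = \gamma(m)/m!$ equals $5/2$, $7/4$, $25/12$ and $7/6$ for $m = 2$, $3$, $4$ and $6$, and equals $1$ otherwise. Since $C_n = \gamma(n+2)$, this settles the case of equal weights and shows that $C_n$ is attained.

We next observe that
\begin{equation} \label{gamma}
\gamma(m) \, \gamma(m') \leq \gamma(m + m').
\end{equation}
For $m = m' = 2$ this reads $25 \leq 50$. In the other cases it follows from $\rho(m) \rho(m') \leq \binom{m+m'}{m}$.

Now suppose that there are at least two distinct weights, and let $\Pi = \prod_a c(n_a,q_a)$. By (\ref{gamma}), we have $\Pi \leq \gamma(m) \gamma(N-m)$ for some $m$ with $1 \leq m \leq N/2$.

\begin{itemize}
\item For $N = 3$, $5$ and $7$, the largest such products are $5$, $105/2$ and $840$.

\item For $N = 4$ and $6$, we have $\Pi \leq \gamma(N-1) < C'_n$ if some weight occurs once. The multiplicities $(3,3)$ and $(2,2,2)$ give $\Pi \leq 125$. For $(2,2)$ and $(4,2)$, the two values of $q_a$ cannot both be $12$, so Theorem \ref{homogeneous} gives $\Pi \leq 5 \cdot 4$ and $\Pi \leq 50 \cdot 4$, respectively.

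\item For $N \geq 8$, the product is $(N-1)!$ if $m = 1$, and is $2500 < 7!$ if $(m,N) = (4,8)$. In the remaining cases $\rho(m) \rho(N-m) \leq 3$ and $\binom{N}{m} \geq \binom{N}{2} > 3N$, so the product is less than $(N-1)!$.
\end{itemize}

Hence $\Pi \leq C'_n$. By Theorem \ref{hypersurfaces}, this constant is attained for $n \leq 4$ in degree $12$ in
$$ \PP(1,1,6), \quad \PP(1,1,2,2), \quad \PP(1,1,3,3,3), \quad \PP(1,1,1,1,2,2), $$
and for $n \geq 5$ in degree $6$ in $\PP(1, \ldots, 1, 2)$.
\end{proof}

Note that $C'_n < (n+2)!$ for every $n$. The hypersurfaces that exceed the Fermat constant therefore all lie in ordinary projective space.

\subsection*{Isolated singularities}

We return to an arbitrary number $N \geq 1$ of variables, and put
$$ h_2 = \frac{720}{121}, \qquad h_3 = \frac{224}{9}, \qquad h_N = N! \left( \frac{3}{2} \right)^{\!N} \quad \text{for } N \neq 2, 3. $$

\begin{corollary} \label{hurwitz}
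Let $f \in \mm^3$ be a weighted homogeneous polynomial in $N$ variables with an isolated critical point of Milnor number $\mu$. Every finite group $\Gamma$ of automorphisms of the germ $(\CC^N,0)$ that fixes $f$ satisfies
$$ |\Gamma| \leq h_N \, \mu. $$
Equality is attained by the icosahedral form of degree $12$ if $N = 2$, by the Klein quartic if $N = 3$, and by the Fermat cubic otherwise.
\end{corollary}

\begin{proof}
Nondegeneracy along the $x_i$-axis provides a monomial $x_i^k x_j$ in $f$, and $k \geq 2$ because $f \in \mm^3$. Thus $q_a > 2$ for every weight.

We first make $\Gamma$ graded. Let $E = \sum a_i x_i \partial_i$, and let $E'$ be the average of its conjugates under $\Gamma$. The derivation $E' - E$ kills $f$, so its coefficients lie in the Jacobian ideal, as in Lemma \ref{linear}. It therefore strictly raises the weighted order of a power series. Solving degree by degree, we find formal coordinates $x'_i = x_i + (\text{terms of higher weight})$ with $E' x'_i = a_i x'_i$. In these coordinates $f$ is again weighted homogeneous of degree $d$, and $\Gamma$ acts by graded automorphisms because it commutes with $E'$.

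Since $\mu = \prod_a (q_a - 1)^{n_a}$ by \cite{MO}, Theorem \ref{product} now gives
\begin{equation} \label{ratio}
\frac{|\Gamma|}{\mu} \leq \prod_a c(n_a,q_a) \left( \frac{q_a}{q_a - 1} \right)^{\!n_a}.
\end{equation}
By Theorem \ref{homogeneous}, the maximum of $c(m,q) \, (q/(q-1))^m$ over real $q \geq 3$ is $h_m$, and it is attained by the forms in the statement. Moreover $1 \leq h_m / (m! \, (3/2)^m) < 4/3$, which implies $h_m h_{m'} < h_{m+m'}$. This proves the result if all $q_a \geq 3$.

Suppose that $s \geq 1$ of the variables have weight greater than $d/3$, and let $W$ be the corresponding coordinate subspace. No monomial of $f$ involves these variables alone, so $f|_W = 0$. The other $N - s$ partial derivatives then have no common zero in $W \setminus \{0\}$. Hence $N \geq 2s$ and $\binom{N}{s} \geq 2^s$. The right-hand side of (\ref{ratio}) is thus at most
$$ s! \, 2^s \, h_{N-s} \leq \left( \frac{4}{3} \right)^{\!s+1} \binom{N}{s}^{\!-1} N! \left( \frac{3}{2} \right)^{\!N} \leq \frac{8}{9} \, h_N. \qedhere $$
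\end{proof}

Quasihomogeneity cannot be dropped. For $p \geq 4$, the singularity $xyz + x^p + y^p + z^p$ has Milnor number $3p - 1$ and is fixed by a monomial group of order $6p^2$.

\section{An estimate for primitive groups} \label{primitive}

It remains to prove (\ref{strict}). We keep the notation of the subsection on blocks and arrows.

\begin{theorem} \label{irregular}
If a component $\cC$ is not regular, then $|L_\cC| < \prod_{B \in \cC} m_B! \, q_B^{m_B}$.
\end{theorem}

By Lemma \ref{jacobian}, all blocks of such a component are primitive. We treat separately the components with one block (Proposition \ref{one}) and with several (Proposition \ref{several}).

\subsection*{Orders of primitive groups}

Let $J(m)$ be the largest order of the image in $\PGL_m(\CC)$ of a finite primitive subgroup of $\GL_m(\CC)$. We have $J(1) = 1$, and by \cite[Theorem A]{Collins}, $J(m) = (m+1)!$ for $m \geq 2$ with the following exceptions.
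$$ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
m & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 12 \\ \hline
J(m)/m! & 30 & 60 & 1080 & 216 & 9072 & 288 & 8640 & 81/7 & 936
\end{array} $$
From these values we read off
\begin{align}
J(m) &< 3 \cdot 5^{m-1} \, m! && \text{for } m \geq 3, \ m \neq 4, \label{J1} \\
J(m) &\leq (2^{m-1} \, m!)^2 && \text{for } m \neq 2. \label{J2}
\end{align}

Dimensions $2$ and $4$ require more precise information. The finite primitive subgroups of $\PGL_2(\CC)$ are $A_4$, $S_4$ and $A_5$. By Blichfeldt's classification \cite{Blichfeldt}, a finite primitive subgroup of $\PGL_4(\CC)$ either has order at most $11520$, or has order $25920$ and is conjugate to the image of the reflection group $G_{32}$.

The group $G_{32}$ has basic invariants of degrees $12$, $18$, $24$ and $30$, and it permutes its $40$ reflecting hyperplanes transitively \cite{ST}. A semi-invariant that is not invariant vanishes on one of these hyperplanes, and hence on all of them. Every nonconstant semi-invariant of $G_{32}$ therefore has degree at least $12$.

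\subsection*{Components with one block}

We use the following standard consequence of B\'ezout's theorem.

\begin{lemma} \label{bezout}
If a finite group $L \subset \GL_m(\CC)$ fixes algebraically independent forms of degrees $e_1, \ldots, e_m$, then $|L| \leq e_1 \cdots e_m$.
\end{lemma}

\begin{proof}
A general fiber of the map $\CC^m \to \CC^m$ defined by these forms is finite, has at most $e_1 \cdots e_m$ points, and contains a free orbit.
\end{proof}

\begin{proposition} \label{one}
Theorem \ref{irregular} holds if $\cC$ consists of a single block $B$.
\end{proposition}

\begin{proof}
Write $L$, $m$, $q$ and $F$ for $L_\cC$, $m_B$, $q_B$ and $f|_B$. Every arrow $B \to C$ ends in an earlier component, so the subgroup of $H$ whose image is $L$ acts trivially on $C$. The coordinates of $\phi_{BC}$ are therefore $L$-invariant. Let $g_1, \ldots, g_k$ be the nonzero forms obtained in this way from all arrows leaving $B$. Their degrees lie strictly between $q/2$ and $q$ by (\ref{degree}). By Lemma \ref{jacobian}, they have no common zero with $\der F$ outside the origin.

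Suppose that $F = 0$. Then the $g_j$ vanish simultaneously only at the origin, so $m$ of them are algebraically independent. Lemma \ref{bezout} gives $|L| < q^m$.

Suppose now that $F \neq 0$. Then $q$ is an integer, and $q \geq 5$ by Lemma \ref{jacobian}. Since $F$ is degenerate, $m \geq 2$ and $F$ has a critical point $v \neq 0$, at which $F(v) = 0$ by Euler's identity. Choose one of the forms $g_j$ that does not vanish at $v$, call it $g$, and let $e$ be its degree.

Let $m = 2$. Two algebraically dependent forms have proportional powers, which is impossible for $F$ and $g$ because $F(v) = 0 \neq g(v)$. Hence $|L| \leq qe < 2q^2$ by Lemma \ref{bezout}.

Let $m \geq 3$, and let $\overline{L}$ be the image of $L$ in $\PGL(B)$. It is contained in the image of $G_B$, which is primitive, so $|\overline{L}| \leq J(m)$. The scalars in $L$ fix both $F$ and $g$, so their number divides $\gcd(q,e)$. The fraction $e/q$ lies strictly between $1/2$ and $1$, and thus has reduced denominator at least $3$. Therefore
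$$ |L| \leq \gcd(q,e) \, |\overline{L}| \leq \frac{q}{3} \, J(m). $$
If $m \neq 4$, this is less than $m! \, q^m$ by (\ref{J1}), since $q \geq 5$.

Finally, let $m = 4$. If $q \geq 8$, then $|L| \leq 8640 \, q < 24 \, q^4$. If $q = 7$, then $\gcd(q,e) = 1$ and $|L| \leq 25920 < 24 \cdot 7^4$. If $q = 5$ or $6$, then $\overline{L}$ is not the image of $G_{32}$, for otherwise $F$ would be a semi-invariant of $G_{32}$ of degree less than $12$. So $\overline{L}$ is either a proper subgroup of that image or a subgroup of a group of order at most $11520$. In both cases $|\overline{L}| \leq 12960$. This gives $|L| \leq 12960 < 24 \cdot 5^4$ for $q = 5$, and $|L| \leq 25920 < 24 \cdot 6^4$ for $q = 6$.
\end{proof}

\subsection*{Components with several blocks}

Here the arrows force the blocks to share a single projective group.

\begin{lemma} \label{scalars}
Let $B \to C$ be an arrow with $C$ primitive. If $h \in H$ acts on $B$ as a scalar $t$, then it acts on $C$ as the scalar $t^{-e_{BC}}$.
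\end{lemma}

\begin{proof}
The span of the image of $\phi_{BC}$ is a nonzero $H$-submodule of $C^*$, on which $h$ acts as $t^{e_{BC}}$. Since $H$ is normal in $G_C$, the latter permutes the $H$-isotypic components of $C$. By primitivity there is only one. Thus $C^*$ is a direct sum of copies of one irreducible $H$-module, and $h$ acts on that module as $t^{e_{BC}}$.
\end{proof}

\begin{proposition} \label{several}
Theorem \ref{irregular} holds if $\cC$ has at least two blocks.
\end{proposition}

\begin{proof}
Write $L = L_\cC$, and let $Z$ be the subgroup of elements that act as a scalar on every block of $\cC$. Any block of $\cC$ can be reached from any other along arrows in $\cC$. By Lemma \ref{scalars}, for every $B \in \cC$ the action on $B$ gives embeddings
$$ Z \hookrightarrow \CC^\times, \qquad L/Z \hookrightarrow \PGL(B). $$

Choose a cycle $B_1 \to \cdots \to B_k \to B_1$ of distinct blocks in $\cC$, with $k \geq 2$, and let $e_1, \ldots, e_k$ be the degrees of its arrows. Following the cycle, we see that the scalar $t$ by which an element of $Z$ acts on $B_1$ satisfies $t = t^{(-1)^k e_1 \cdots e_k}$. By (\ref{degree}), with indices taken modulo $k$,
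$$ |Z| \leq e_1 \cdots e_k + 1 < \prod_{i=1}^k \left( e_i + \frac{a_{B_{i+1}}}{a_{B_i}} \right) = \prod_{i=1}^k q_{B_i} \leq \prod_{B \in \cC} q_B. $$
It therefore suffices to show that $|L/Z| \leq R$, where
$$ R = \prod_{B \in \cC} m_B! \, q_B^{m_B - 1}. $$

Let $m$ be the smallest dimension of a block of $\cC$, so that $|L/Z| \leq J(m)$. All $q_B$ exceed $2$, so $R \geq (2^{m-1} m!)^2$, and (\ref{J2}) concludes the proof unless $m = 2$.

Let $m = 2$, so that $|L/Z| \leq 60$. If $\cC$ has at least three blocks, then $R \geq 4^3$. If it has a block of dimension at least $3$, then $R \geq 4 \cdot 24$. The only case left is that of two planes $B_1$ and $B_2$, with an arrow in each direction. Putting $u = a_{B_2}/a_{B_1}$, we have
$$ R = 4 \, (e_1 + u)(e_2 + u^{-1}) \geq 4 \, (1 + \sqrt{e_1 e_2})^2. $$
As $e_1, e_2 \geq 2$, this is at least $36$, which is enough unless $L/Z \simeq A_5$.

If $L/Z \simeq A_5$, then $\Sym^2 B_1$ is an irreducible $L$-module of dimension $3$, and so it admits no nonzero equivariant linear map to the plane $B_2^*$. Hence $e_1 \geq 3$, and likewise $e_2 \geq 3$. This gives $R \geq 64 > |L/Z|$, as required.
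\end{proof}

\end{document}
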